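\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Maximal real structures]{Maximal Real Structures on Mirror Calabi--Yau Manifolds}
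\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no real Calabi--Yau threefold deformation equivalent to the mirror quintic attains the Smith--Thom bound. The largest total mod $2$ Betti number of a real locus in this class is $206$. More generally, for the mirror of the Calabi--Yau hypersurface in $\PP^{n+1}$ with $n\geq 3$ odd, the least Smith--Thom deficiency is $n-1$. For even $n\geq 4$ there is no maximal real structure either, except possibly when $n=6$. To do this we prove that every real structure acts as a reflection of the parameter line, and bound the deficiency by the rank of $T^2-1$ modulo $2$, for a local monodromy $T$.
\end{abstract}
\maketitle

\tableofcontents

%----------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}
%----------------------------------------------------------------------

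Let $X$ be a complex projective manifold with a real structure $c$, that is, an anti-holomorphic involution, and let $X_\RR$ be its fixed locus. Write $b(-)$ for the sum of the mod $2$ Betti numbers. The Smith--Thom inequality says that the \emph{deficiency}
\[
\df(X,c) := b(X)-b(X_\RR)
\]
is non-negative, and $c$ is called \emph{maximal} when it vanishes. Since Harnack's theorem on plane curves, a basic problem has been to decide whether a given deformation class contains a maximal variety and, if it does not, to find the correct bound. See \cite{DK} for a survey.

Maximal elliptic curves and maximal K3 surfaces exist. For Calabi--Yau manifolds of higher dimension, torus fibrations and patchworking give many computations of real loci \cite{CBM,AP,Mat,MR}. These methods describe real structures compatible with a maximal degeneration. They give no upper bound for the other real structures in the deformation class.

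In this article we obtain such bounds for Calabi--Yau manifolds with one modulus and a hypergeometric Picard--Fuchs equation. The principal example is the mirror of the hypersurface of degree $n+2$ in $\PP^{n+1}$. It is a toric crepant resolution of a finite quotient of
\[
u_0^{n+2}+\cdots+u_{n+1}^{n+2}=(n+2)\,\psi\, u_0\cdots u_{n+1},
\]
and we call it the \emph{mirror Dwork $n$-fold}; see Example~\ref{eg:dwork}. For $n=3$ it is the mirror quintic of \cite{CDGP}. Our main result is the following, and is proved in \S\ref{sec:dwork}.

\begin{theorem}
\label{thm:main}
Let $n\geq 3$, and consider all real structures on all manifolds deformation equivalent to a mirror Dwork $n$-fold.
\begin{enumerate}
\item If $n$ is odd, the least deficiency is exactly $n-1$.
\item If $n$ is even and $n\neq 6$, none of these real structures is maximal.
\end{enumerate}
\end{theorem}

The mirror quintic has total Betti number $208$. The largest total Betti number of a real locus in its deformation class is therefore $206$. The lower bounds on the deficiency come from a statement about arbitrary hypergeometric families, Theorem~\ref{thm:obstruction}. In dimension three it gives the following, which appears as Corollary~\ref{cor:threefolds}.

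\begin{corollary}
No deformation of a member of a hypergeometric family of Calabi--Yau threefolds of odd degree has a maximal real structure.
\end{corollary}

The proof has two steps. In \S\ref{sec:reflection} we show that an arbitrary real structure can be deformed to lie over a real value of the hypergeometric parameter. It then conjugates the local monodromies $T$ at the two neighbouring singular points to their inverses. In \S\ref{sec:proof} we deduce that the deficiency is at least the mod $2$ rank of $T^2-1$, and estimate this rank from the local exponents alone. Sharpness in odd dimensions is proved in Appendix~\ref{sec:sharp}.

The results are incomplete in even dimensions. We do not find the least deficiency there, and the method does not decide the case $n=6$; see Remark~\ref{rem:six}.

\subsection*{Related works}
Kharlamov--Kulikov \cite{KK} used rigid surfaces to show that a deformation class with real members need not have a maximal one. For anti-symplectic involutions of torus fibrations on Calabi--Yau threefolds, Casta\~no-Bernard--Matessi \cite{CBM} found a long exact sequence for the cohomology of the fixed locus. Arg\"uz--Prince \cite{AP} identified its connecting map with the squaring of divisor classes on the mirror. For the standard involution of the torus fibration on the mirror quintic they obtained the Betti numbers $2,101,101,2$, so the value $206$ first appears in their work. Matessi \cite{Mat} treated involutions twisted by a section, and Matessi--Renaudineau \cite{MR} studied patchworked Calabi--Yau hypersurfaces. Our obstruction is related to the squaring map: under mirror symmetry the maximally unipotent monodromy corresponds to tensoring by $\mathcal{O}(H)$, and the leading term of $(T-1)^2$ is multiplication by $H^2$. We do not use mirror symmetry in the proofs.

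Proposition~\ref{pro:rigid} is a generic Torelli statement. For the mirror quintic such a theorem is due to Usui \cite{Usui}, who also argues by comparing expansions at the maximally unipotent point.

%----------------------------------------------------------------------
\section{From Smith theory to hypergeometric families}
\label{sec:background}
%----------------------------------------------------------------------

Throughout, a \emph{Calabi--Yau $n$-fold} is a connected projective manifold $X$ of dimension $n\geq 3$, with trivial canonical bundle and $H^i(X,\mathcal{O}_X)=0$ for $0<i<n$. Deformation equivalence is generated by smooth projective families over connected bases. For an endomorphism $E$ of a lattice or of an $\FF$-vector space, $\rk_2E$ denotes its rank modulo $2$.

A real structure $c$ gives a multiplicative spectral sequence
\begin{equation}
\label{eq:borel}
E_2^{p,q}=H^p(\ZZ/2,H^q(X,\FF))\Longrightarrow H^{p+q}_{\ZZ/2}(X,\FF).
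\end{equation}
We use the following form of Smith theory \cite{Kra,DK}. One has
\begin{equation}
\label{eq:smith}
\df(X,c)\geq 2\rk_2\big(c^*-1\mid H^*(X,\FF)\big),
\end{equation}
with equality if \eqref{eq:borel} degenerates at $E_2$. Suppose that $\Lambda$ is a saturated, $c^*$-stable sublattice of $H^n(X,\ZZ)/\mathrm{torsion}$. Then $\Lambda/2\Lambda$ is a subquotient of $H^n(X,\FF)$, and so
\begin{equation}
\label{eq:lattice}
\df(X,c)\geq 2\rk_2(c^*-1\mid\Lambda).
\end{equation}

Put $r=n+1\geq 4$ and $U=\PP^1\setminus\{0,1,\infty\}$. Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be rational numbers in $(0,1)$ such that
\[
A(x):=\prod_{j=1}^r\big(x-e^{2\pi i\alpha_j}\big)
\]
has integer coefficients. Thus $A$ is a product of cyclotomic polynomials $\Phi_m$ with $m\geq 2$. Set
\[
\D:=\theta^r-z\prod_{j=1}^r(\theta+\alpha_j),\qquad \theta=z\frac{d}{dz}.
\]

\begin{definition}
\label{def:family}
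A \emph{hypergeometric variation} of type $\alpha$ is a polarisable integral variation of Hodge structure $\VV$ on $U$, of rank $r$ and weight $n$, with the following property. The bundle $F^n\VV$ is spanned by a global holomorphic section $\omega$, whose coordinates in a local flat frame form a basis of solutions of $\D$.

A \emph{hypergeometric family} of type $\alpha$ is a smooth projective family $(Y_z)_{z\in U}$ of Calabi--Yau $n$-folds with $h^{n-1,1}=1$, such that $H^n(Y_z,\ZZ)/\mathrm{torsion}$ contains a hypergeometric variation of type $\alpha$ as a saturated subvariation.
\end{definition}

The lines $F^n\VV_z$, for $z$ in any disc, span the space of flat sections of $\VV_\CC$ over that disc. Hence $\VV$ is determined by the family. The Wronskian of $\D$ does not vanish on $U$, so $\omega$ and its derivative are independent at every point. The Kodaira--Spencer map of a hypergeometric family is therefore an isomorphism everywhere, and the family is versal for each of its fibres.

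We recall the following facts about the local monodromies $T_0,T_1,T_\infty$ of $\VV$ from \cite[\S\S2--3]{BH}.
\begin{enumerate}
\item $T_0$ is unipotent, with a single Jordan block.
\item $T_1-1$ has rank one.
\item $T_\infty$ and $T_\infty^{-1}$ have characteristic polynomial $A$.
\end{enumerate}

\begin{example}
\label{eg:dwork}
Let $d=n+2$, and let $W_\psi\subset\PP^{n+1}$ be the hypersurface $\sum u_i^d=d\psi\prod u_i$. It is preserved by the group
\[
G=\big\{(\zeta_0,\dots,\zeta_{n+1})\in\mu_d^{\,d}:\textstyle\prod\zeta_i=1\big\}/\mu_d .
\]
The toric variety $P_0=\PP^{n+1}/G$ is given by the fan over the faces of a translate of $d$ times the standard simplex. This polytope has regular unimodular triangulations, so $P_0$ has projective toric crepant resolutions. Fix any one of them, $\pi\colon P\to P_0$. For $z\in U$ let $Y_z\subset P$ be the closure of
\[
t_1+\cdots+t_{n+1}+\frac{z}{d^{\,d}\,t_1\cdots t_{n+1}}=1.
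\]
A translation in the torus identifies $Y_z$ with $\pi^{-1}(W_\psi/G)$, where $z=\psi^{-d}$. These are the \emph{mirror Dwork $n$-folds}.

By \cite{Bat}, they are smooth Calabi--Yau $n$-folds with $h^{n-1,1}=1$. The $G$-invariant primitive cohomology of $W_\psi$ has rank $n+1$, and its Picard--Fuchs operator is $\D$ with $\alpha_j=j/d$; see \cite{Katz}. Its saturated image in $H^n(Y_z,\ZZ)/\mathrm{torsion}$ makes $(Y_z)$ a hypergeometric family, with
\[
A(x)=\frac{x^d-1}{x-1}.
\]
\end{example}

%----------------------------------------------------------------------
\section{The real structure as a reflection}
\label{sec:reflection}
%----------------------------------------------------------------------

A real structure on a single manifold has no evident relation to the monodromy of a family. In this section we establish such a relation. We use the theorem of Cattani--Deligne--Kaplan \cite{CDK}: for a polarisable integral variation of weight $0$ on a smooth algebraic variety $S$, every connected component of the locus of integral Hodge classes is an algebraic variety, finite over $S$.

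\begin{lemma}
\label{lem:spread}
Let $\WW$ and $\WW'$ be polarisable integral variations of the same weight on smooth connected algebraic curves $B$ and $B'$. Assume that the Hodge filtration of $\WW'$ is not flat. Let $f\colon\Delta\to B$ and $f'\colon\Delta\to B'$ be non-constant holomorphic maps from a disc, and let $\varphi\colon f^*\WW\to f'^*\WW'$ be an isomorphism of integral variations.

Then there are a smooth connected algebraic curve $Z$, dominant morphisms $p\colon Z\to B$ and $q\colon Z\to B'$, and an isomorphism $p^*\WW\cong q^*\WW'$, from which $(f,f',\varphi)$ is pulled back along a map $\Delta\to Z$.
\end{lemma}

\begin{proof}
The triple $(f,f',\varphi)$ maps $\Delta$ to the locus of Hodge classes of $\operatorname{Hom}(\mathrm{pr}_1^*\WW,\mathrm{pr}_2^*\WW')$ over $B\times B'$. Its image lies in an irreducible component, which is algebraic. The tautological homomorphism on this component is flat, so it is invertible everywhere. If the component were a surface, then fixing a general point of $B$ would show that the Hodge filtration of $\WW'$ is flat. Hence it is a curve, and we take $Z$ to be its normalisation.
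\end{proof}

\begin{proposition}
\label{pro:rigid}
Let $\VV$ and $\VV'$ be hypergeometric variations of the same type $\alpha\neq(\frac12,\dots,\frac12)$. Let $f,f'\colon\Delta\to U$ be non-constant holomorphic maps, and let $\varphi\colon f^*\VV\to f'^*\VV'$ be an isomorphism of integral variations. Then $f=f'$, and $\varphi$ is pulled back from an isomorphism of local systems $\VV\to\VV'$ on $U$.
\end{proposition}

\begin{proof}
Take $Z$, $p$ and $q$ from Lemma~\ref{lem:spread}, and extend $p,q$ to maps from the smooth completion of $Z$ to $\PP^1$. Choose a point $o$ with $p(o)=0$. The monodromy of $p^*\VV\cong q^*\VV'$ around $o$ is unipotent with a single Jordan block of size $r\geq 4$. This excludes $q(o)\in U$ and $q(o)=1$. If $q(o)=\infty$, then $T_\infty$ has only one eigenvalue, which forces every $\alpha_j$ to equal $\frac12$. Hence $q(o)=0$. Let $e$ and $e'$ be the orders of vanishing of $p$ and $q$ at $o$.

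We compare the two expansions at $o$. Put $R=\CC[\rho]/(\rho^r)$. The method of Frobenius identifies the multivalued flat sections of either variation near $0$ with $R$, in such a way that
\[
\omega=z^\rho S(z,\rho),\qquad S(z,\rho)=1+a(\rho)z+O(z^2),\qquad a(\rho)=\frac{\prod_j(\rho+\alpha_j)}{(1+\rho)^r}.
\]
The logarithm of $T_0$ is then a fixed non-zero multiple of multiplication by $\rho$. Near $o$, the isomorphism $p^*\VV\cong q^*\VV'$ is a linear bijection of $R$ which intertwines multiplication by $e\rho$ and by $e'\rho$. It thus has the form $h(\rho)\mapsto u(\rho)h(\lambda\rho)$, with $\lambda=e'/e$ and $u\in R^\times$. It preserves $F^n$, so for some scalar function $g$ we have
\begin{equation}
\label{eq:periods}
u(\rho)\,p^{\lambda\rho}\,S(p,\lambda\rho)=g\cdot q^{\rho}\,S(q,\rho).
\end{equation}

Write $\log S=\sum_{k<r}L_k(z)\rho^k$ and $a(\rho)=\sum_{k<r}a_k\rho^k$ in $R$. Then $L_k(z)=a_kz+O(z^2)$. For $2\leq k<r$, the coefficient of $\rho^k$ in the logarithm of \eqref{eq:periods} shows that $\lambda^kL_k(p)-L_k(q)$ is constant. It tends to zero at $o$, so
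\begin{equation}
\label{eq:Lk}
\lambda^kL_k(p)=L_k(q).
\end{equation}

We claim that $a_k\neq0$ for some $k$ in this range. Otherwise there are real polynomials $l_1,l_2$ of degree at most one with
\[
\prod_j(\rho+\alpha_j)=(1+\rho)^rl_1(\rho)+\rho^rl_2(\rho).
\]
Substitute $\rho=-s/(1+s)$ and multiply by $(1+s)^{r+1}$. The right side becomes a linear combination of $1,s,s^r,s^{r+1}$. By Descartes' rule of signs it has at most three positive roots, counted with multiplicity. The left side becomes
\[
(1+s)\prod_j\big(\alpha_j-(1-\alpha_j)s\big),
\]
which has $r\geq 4$ positive roots. This proves the claim.

Fix such a $k$. Comparing orders of vanishing in \eqref{eq:Lk} gives $e=e'$, so $\lambda=1$. The function $L_k$ is injective near $0$, so $p=q$ near $o$, and hence on $Z$. It follows that $f=f'$.

Finally, both $\VV_\CC$ and $\VV'_\CC$ are dual to the local system of solutions of $\D$. This gives an isomorphism $\chi\colon\VV_\CC\to\VV'_\CC$ on $U$ with $\chi(\omega)=\omega'$. Over $\Delta$, the flat endomorphism $\chi^{-1}\varphi$ has every $\omega(f(t))$ as an eigenvector. The eigenvalue is constant by continuity, and these vectors span. Thus $\varphi$ is a scalar multiple of $\chi$. That multiple identifies the lattices at one point, and therefore at all points.
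\end{proof}

We next pass from the fibres of a family to their deformation class. Let $X$ be a Calabi--Yau $n$-fold with $h^{n-1,1}=1$. Its deformations are unobstructed, by the Bogomolov--Tian--Todorov theorem, and its Kuranishi family is universal because $H^0(X,T_X)=0$. As $H^2(X,\mathcal{O}_X)=0$, polarisations extend to this family. A suitable curve in a Hilbert scheme then gives a smooth projective family $\X\to B$ over a smooth connected algebraic curve, whose germ at a point $b$ is the Kuranishi family of $X$.

\begin{lemma}
\label{lem:class}
Suppose that $X$ is deformation equivalent to the fibres of a hypergeometric family with variation $\VV$. Then all but finitely many points of $B$ have a neighbourhood $\Delta$, with a non-constant holomorphic map $z\colon\Delta\to U$, such that $z^*\VV$ is isomorphic to a saturated subvariation of $H^n(\X_t,\ZZ)/\mathrm{torsion}$ over $\Delta$.
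\end{lemma}

\begin{proof}
Suppose first that such an isomorphism exists over one disc in $B$. By analytic continuation, the flat span of the lines $H^{n,0}(\X_t)$ is the complexification of a saturated subvariation $\WW$ on all of $B$. Lemma~\ref{lem:spread}, applied to $\WW$ and $\VV$, gives the required neighbourhood at each point of the cofinite set $p(Z)$.

Consequently the validity of the conclusion can be tested on any one disc of $B$. It thus depends only on the Kuranishi family of $X$. By openness of versality, it holds for $X$ if and only if it holds for any given small deformation of $X$. It is therefore constant on deformation classes. It holds for the fibres of the hypergeometric family, since that family is versal.
\end{proof}

The points $0,1,\infty$ cut $\RR\PP^1$ into three open intervals. Let $z_0$ lie in one of them, and let $x$ be an endpoint of that interval. From now on $T_x$ denotes the monodromy along the loop $\gamma_x$ which follows the interval from $z_0$ towards $x$, circles $x$ once, and returns.

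\begin{proposition}
\label{pro:reflection}
Let $X$ be deformation equivalent to the fibres of a hypergeometric family of type $\alpha\neq(\frac12,\dots,\frac12)$, and let $c$ be any real structure on $X$. Then there are a real point $z_0\in U$ and an identification of $\Lambda=\VV_{z_0}$ with a saturated, $c^*$-stable sublattice of $H^n(X,\ZZ)/\mathrm{torsion}$, such that
\begin{equation}
\label{eq:invert}
c^*\,T_x\,c^*=T_x^{-1}
\end{equation}
for both endpoints $x$ of the interval containing $z_0$.
\end{proposition}

\begin{proof}
By universality, $c$ extends to an anti-holomorphic involution of the Kuranishi family. In a suitable coordinate on the base it covers $t\mapsto\bar t$. The fibres over small real $t$ are equivariantly diffeomorphic to $X$. After moving to one of them, we may assume that the map $z$ of Lemma~\ref{lem:class} is defined on a disc centred at $t=0$.

Let $\VV^\dagger$ be the variation on $U$ whose fibre at $z$ is $\VV_{\bar z}$, with the complex conjugate Hodge filtration. The operator $\D$ has real coefficients, so the section $\overline{\omega(\bar z)}$ makes $\VV^\dagger$ a hypergeometric variation of type $\alpha$.

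The flat maps $c^*\colon H^n(\X_{\bar t},\CC)\to H^n(\X_t,\CC)$ send $H^{p,q}$ to $H^{q,p}$. The flat span of the lines $H^{n,0}$ is $z^*\VV_\CC$. It is defined over $\QQ$, so it is also the flat span of the lines $H^{0,n}$. Thus $c^*$ preserves $z^*\VV$, and gives an isomorphism of variations
\[
(z^\dagger)^*\VV^\dagger\longrightarrow z^*\VV,\qquad z^\dagger(t):=\overline{z(\bar t)}.
\]
Proposition~\ref{pro:rigid} gives $z^\dagger=z$, so $z_0=z(0)$ is real. It also shows that $c^*$ extends to an isomorphism of local systems $\VV^\dagger\to\VV$ on $U$. This means that $c^*$ conjugates the monodromy along any loop based at $z_0$ to the monodromy along the complex conjugate loop. The conjugate of $\gamma_x$ is $\gamma_x^{-1}$, which gives \eqref{eq:invert}.
\end{proof}

%----------------------------------------------------------------------
\section{Proof of the Main Theorem}
\label{sec:proof}
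%----------------------------------------------------------------------

\subsection{The square of the monodromy}

\begin{lemma}
\label{lem:square}
In the situation of Proposition~\ref{pro:reflection}, for both endpoints $x$,
\[
\df(X,c)\geq\rk_2(T_x^2-1\mid\Lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:invert},
\[
T_x-T_x^{-1}=(1-c^*)T_x+c^*T_x(1-c^*).
\]
Hence $\rk_2(T_x^2-1)\leq 2\rk_2(c^*-1)$, and we apply \eqref{eq:lattice}.
\end{proof}

The lattice $\Lambda$ depends on the family, and not only on $\alpha$. The estimates which follow hold for any invariant lattice. Let $w(\alpha)$ be the number of indices $j$ for which the order of $e^{2\pi i\alpha_j}$ is not a power of $2$.

\begin{theorem}
\label{thm:obstruction}
Let $X$ be deformation equivalent to the fibres of a hypergeometric family of type $\alpha$, and let $c$ be a real structure on $X$.
\begin{enumerate}
\item We have $\df(X,c)\geq w(\alpha)-2$.
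\item If $c$ is maximal, then $A=\Phi_2^a\,\Phi_4^b\,\Psi$ with $a,b\geq0$ and $\Psi\in\{1,\Phi_3,\Phi_6,\Phi_8\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both statements are trivial when all $\alpha_j$ equal $\frac12$. Otherwise we apply Proposition~\ref{pro:reflection}. Recall that for $m\geq2$ the integer $\Phi_m(1)$ is odd unless $m$ is a power of $2$. So modulo $2$ the polynomial $A$ has $w(\alpha)$ roots different from $1$. Any automorphism $T$ of $\Lambda$ with characteristic polynomial $A$ therefore satisfies
\begin{equation}
\label{eq:infty}
\rk_2(T^2-1)\geq w(\alpha).
\end{equation}
There are two cases.

\smallskip
\emph{Case 1: $z_0<0$ or $z_0>1$.} Here $\infty$ is an endpoint. Lemma~\ref{lem:square} and \eqref{eq:infty} give $\df(X,c)\geq w(\alpha)$.

If $c$ is maximal, then $(T_\infty^2-1)/2$ is integral. For every root $\zeta$ of $A$, the number $(\zeta^2-1)/2$ is then an algebraic integer whose conjugates all lie in the closed unit disc. It is therefore zero or of absolute value one, and so $\zeta^2=\pm1$. Thus $A=\Phi_2^a\Phi_4^b$.

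\smallskip
\emph{Case 2: $0<z_0<1$.} The product $T=T_1T_0$ is conjugate to the inverse of the monodromy at $\infty$, so its characteristic polynomial is $A$. Since $T_1-1$ has rank one, we can write
\[
T=T_0+v\otimes\ell,
\]
where $\ell\in\Lambda^\vee$, and $v\in\Lambda$ is a primitive vector spanning the image of $T_1-1$ over $\QQ$. Then $T^2-T_0^2$ has rank at most two. By \eqref{eq:infty} we get $\rk_2(T_0^2-1)\geq w(\alpha)-2$, and (1) follows from Lemma~\ref{lem:square}.

Put $N=T_0-1$. As $N$ is nilpotent, the determinant formula for a rank one perturbation gives
\begin{equation}
\label{eq:charpoly}
A(1+y)=\det(y-N-v\otimes\ell)=y^r-\sum_{k=0}^{r-1}\ell(N^kv)\,y^{r-1-k}.
\end{equation}
Suppose that $c$ is maximal. Then $N^2\equiv T_0^2-1\equiv0$ modulo $2$, so $2^{\lfloor k/2\rfloor}$ divides $\ell(N^kv)$. Let $\val$ be the Gauss valuation on $\QQ[y]$ given by
\[
\val\Big(\sum_i b_iy^i\Big)=\min_i\Big(\operatorname{ord}_2(b_i)+\frac i2\Big).
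\]
Equation \eqref{eq:charpoly} yields $\val A(1+y)\geq r/2-1$.

For a non-zero polynomial $F$ put $\delta(F)=\frac12\deg F-\val F(1+y)$. This is additive under products, and we have just shown that $\delta(A)\leq1$. If $m$ is not a power of $2$, the constant term of $\Phi_m(1+y)$ is odd. If $m$ is a power of $2$, the polynomial $\Phi_m(1+y)$ is Eisenstein at $2$. Hence
\[
\delta(\Phi_m)=
\begin{cases}
0 & \text{if } m=2,\\
2^{k-2}-1 & \text{if } m=2^k \text{ with } k\geq2,\\
\frac12\deg\Phi_m & \text{if $m$ is not a power of $2$.}
\end{cases}
\]
This is $0$ for $m=2,4$, it is $1$ for $m=3,6,8$, and it is at least $2$ for every other $m\geq2$. Statement (2) follows.
\end{proof}

For $n=3$ there are fourteen types $\alpha$; see \cite{DM}. We call $A(1)$ the \emph{degree} of the type. For the mirrors of weighted complete intersections in that list, it is the triple intersection number $H^3$ of the complete intersection.

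\begin{corollary}
\label{cor:threefolds}
Let $X$ be deformation equivalent to the fibres of a hypergeometric family of threefolds of odd degree. Then $\df(X,c)\geq2$ for every real structure $c$.
\end{corollary}

\begin{proof}
If $A(1)$ is odd, then $A$ has no factor $\Phi_{2^k}$, so $w(\alpha)=4$.
\end{proof}

The six types of odd degree are $A=\Phi_5$, $\Phi_3\Phi_6$, $\Phi_{10}$, $\Phi_3^2$, $\Phi_6^2$ and $\Phi_{12}$. The first three belong to the mirrors of the weighted hypersurfaces of degrees $5$, $6$ and $10$.

\subsection{The mirror Dwork family}
\label{sec:dwork}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $d=n+2\geq5$, and $A$ is the product of the $\Phi_m$ over the divisors $m>1$ of $d$.

If $n$ is odd, then $w(\alpha)=n+1$. Theorem~\ref{thm:obstruction}(1) gives $\df(X,c)\geq n-1$, and Proposition~\ref{pro:sharp} below shows that this value is attained.

Now let $n$ be even, and suppose that a maximal real structure exists. By Theorem~\ref{thm:obstruction}(2), applied to the factor $\Phi_d$ of $A$, we have $d\in\{6,8\}$. If $d=6$, then $\Phi_3\Phi_6$ divides $A$, which the same theorem excludes. Hence $d=8$ and $n=6$.
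\end{proof}

\begin{remark}
\label{rem:six}
For $n=6$ we have $A=\Phi_2\Phi_4\Phi_8$, which Theorem~\ref{thm:obstruction} permits. Its proof shows that a maximal real structure would have to fall under Case~2. To exclude it, it would suffice to show that $(T_0-1)^2\not\equiv0$ modulo $2$ on the lattice $\Lambda$ of this family. We have not proved this.
\end{remark}

\appendix

%----------------------------------------------------------------------
\section{Crepant resolutions and sharpness}
\label{sec:sharp}
%----------------------------------------------------------------------

We keep the notation of Example~\ref{eg:dwork}, and assume that $n$ is odd. Then $d$ and the order of $G$ are odd.

We use the following case of the classification of parity sheaves \cite[Theorem~2.12]{JMW}. On a toric variety, call a torus-equivariant constructible complex of $\FF$-sheaves \emph{even} if its stalks and costalks vanish in odd degrees. Every even complex is a finite direct sum of indecomposable ones. Each of these is supported on an orbit closure, and is determined by that orbit closure up to an even shift.

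\begin{lemma}
\label{lem:ambient}
For $z\in U$, the restriction $H^k(P,\FF)\to H^k(Y_z,\FF)$ is surjective when $k\neq n$. The group $H^n(Y_z,\FF)$ has dimension $n+1$.
\end{lemma}

\begin{proof}
The orbit closures of $P_0$ are the quotients $V_I=\PP^I/G$ of the coordinate subspaces $\PP^I\subseteq\PP^{n+1}$. They are $\FF$-homology manifolds, because $|G|$ is odd. The constant sheaf on $V_I$ is thus self-dual up to an even shift, and so it is an indecomposable even complex.

Each fibre of $\pi$ is homotopy equivalent to a smooth toric variety given by a regular subdivision of a full-dimensional cone. Such a variety has no odd cohomology, by the Bia{\l}ynicki-Birula decomposition. Moreover $R\pi_*\FF$ is self-dual up to an even shift, so it is even. It is therefore a direct sum of even shifts of constant sheaves on the $V_I$. Since $\pi$ is birational, $P_0$ itself occurs once, without shift.

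By proper base change, the restriction map for $Y_z\cong\pi^{-1}(W_\psi/G)$ is the corresponding direct sum of even shifts of the maps
\[
H^*(V_I,\FF)\longrightarrow H^*\big((W_\psi\cap\PP^I)/G,\FF\big).
\]
If $\PP^I\neq\PP^{n+1}$, the functions $u_i^d$ identify $V_I$ with a projective space, in which $(W_\psi\cap\PP^I)/G$ is a hyperplane. The map is then surjective, and its target lies in even degrees.

The remaining map is $H^*(\PP^{n+1},\FF)\to H^*(W_\psi,\FF)^G$. It is surjective outside degree $n$, by the Lefschetz theorem, Poincar\'e duality, and the fact that $d$ is odd. The cohomology of $W_\psi$ is torsion-free and $|G|$ is odd. So in degree $n$ the target has dimension $\dim H^n(W_\psi,\QQ)^G=n+1$.
\end{proof}

For real $z$, the standard real structure of the toric variety $P$ preserves $Y_z$. We denote its restriction by $c$.

\begin{proposition}
\label{pro:sharp}
If $0<z<1$, then $\df(Y_z,c)=n-1$.
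\end{proposition}

\begin{proof}
We first show that \eqref{eq:borel} degenerates. The ring $H^*(P,\FF)$ is generated by the classes of the toric divisors. These divisors are real, so their classes lift to equivariant cohomology. By Lemma~\ref{lem:ambient}, $c^*$ is the identity on $H^k(Y_z,\FF)$ for $k\neq n$, and all differentials leaving these rows vanish.

Suppose that $d_s$ is the first non-zero differential, so that $E_s=E_2$. Let $\tau$ generate $H^1(\ZZ/2,\FF)$. There is then a class $\xi\in E_2^{p,n}$ with
\[
d_s\xi=\tau^{p+s}\eta,\qquad 0\neq\eta\in H^{n-s+1}(Y_z,\FF).
\]
By Poincar\'e duality, choose $\eta'\in H^{n+s-1}(Y_z,\FF)$ with $\eta\eta'\neq0$. The product $\xi\eta'$ lies above row $2n$, so it vanishes. However $d_s(\xi\eta')=\tau^{p+s}\eta\eta'\neq0$, a contradiction. Thus equality holds in \eqref{eq:smith}.

Put $\Lambda=\VV_z$. The subquotient $\Lambda/2\Lambda$ of $H^n(Y_z,\FF)$ has dimension $r=n+1$, so by Lemma~\ref{lem:ambient} it is the whole group. Hence
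\[
\df(Y_z,c)=2\rk_2(c^*-1\mid\Lambda).
\]

The family $(Y_z)$ is defined over $\RR$, so \eqref{eq:invert} holds for $T_0$ and $T_1$. Take $N$, $v$ and $\ell$ as in Case~2 of the proof of Theorem~\ref{thm:obstruction}. Setting $y=0$ in \eqref{eq:charpoly} gives $\ell(N^{r-1}v)=-A(1)=-d$, which is odd. So $v,Nv,\dots,N^{r-1}v$ is a basis of $\Lambda/2\Lambda$.

The involution $c^*$ inverts $T_1$, so it preserves the image of $T_1-1$, and $c^*v=\pm v$. It inverts $T_0$, so it commutes with $T_0+T_0^{-1}$, which is congruent to $T_0^{-1}N^2$ modulo $2$. It also preserves the kernel of $N$ on $\Lambda/2\Lambda$, which is spanned by $N^{r-1}v$. Thus, modulo $2$, it fixes the vectors
\[
T_0^{-j}N^{2j}v\quad(0\leq j<r/2)\qquad\text{and}\qquad N^{r-1}v.
\]
Their leading terms in the above basis are distinct, so they are linearly independent. Therefore $\rk_2(c^*-1\mid\Lambda)\leq r/2-1$, and $\df(Y_z,c)\leq n-1$. The reverse inequality is Theorem~\ref{thm:obstruction}(1).
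\end{proof}

\begin{example}
The mirror quintic has $h^{1,1}=101$ and $h^{2,1}=1$, and Lemma~\ref{lem:ambient} shows that its cohomology has no $2$-torsion. Hence $b(Y_z)=208$. For $0<z<1$ the standard real locus has total Betti number $206$, in agreement with \cite{AP}. By Theorem~\ref{thm:main}, no real structure on any deformation of $Y_z$ has a larger one.
\end{example}

\begin{thebibliography}{99}

\bibitem{AP} H.~Arg\"uz and T.~Prince, \emph{Real Lagrangians in Calabi--Yau threefolds}, arXiv:1908.06685.

\bibitem{Bat} V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem{BH} F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{CDGP} P.~Candelas, X.~de la Ossa, P.~Green and L.~Parkes, \emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nuclear Phys. B \textbf{359} (1991), 21--74.

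\bibitem{CBM} R.~Casta\~no-Bernard and D.~Matessi, \emph{The fixed point set of anti-symplectic involutions of Lagrangian fibrations}, Rend. Semin. Mat. Univ. Politec. Torino \textbf{68} (2010), 235--250.

\bibitem{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem{DK} A.~Degtyarev and V.~Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys \textbf{55} (2000), 735--814.

\bibitem{DM} C.~Doran and J.~Morgan, \emph{Mirror symmetry and integral variations of Hodge structure underlying one-parameter families of Calabi--Yau threefolds}, in Mirror Symmetry V, AMS/IP Stud. Adv. Math. \textbf{38} (2006), 517--537.

\bibitem{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

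\bibitem{Katz} N.~Katz, \emph{Another look at the Dwork family}, in Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. \textbf{270} (2009), 89--126.

\bibitem{KK} V.~Kharlamov and Vik.~Kulikov, \emph{On real structures of rigid surfaces}, Izv. Math. \textbf{66} (2002), 133--150.

\bibitem{Kra} V.~Krasnov, \emph{Harnack--Thom inequalities for mappings of real algebraic varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983), 268--297.

\bibitem{Mat} D.~Matessi, \emph{On real Calabi--Yau threefolds twisted by a section}, J. Lond. Math. Soc. (2024).

\bibitem{MR} D.~Matessi and A.~Renaudineau, \emph{Mirror symmetry for tropical hypersurfaces and patchworking}, preprint (2024).

\bibitem{Usui} S.~Usui, \emph{Generic Torelli theorem for quintic-mirror family}, Proc. Japan Acad. Ser. A \textbf{84} (2008), 143--146.

\end{thebibliography}

\end{document}
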